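\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\LQ}{\overline{\mathrm{LWCQSym}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Shifts and free Rota--Baxter algebras]
{The shift operator, free Rota--Baxter algebras and left weak
composition quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Yu and Zhao realized the free commutative nonunitary Rota--Baxter
algebra of weight $1$ on one generator by left weak composition (LWC)
quasi-symmetric functions. This paper gives a short, self-contained proof
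of their theorem over any commutative ring. Their operator is the sum of
the positive powers of the shift of variables, so the Rota--Baxter identity
can be checked before any multiplication rule is known. A single induction
then gives both closure under multiplication and the universal property.
No shuffle product and no earlier construction of a free Rota--Baxter
algebra is used. The quasi-shuffle rule, Rota's standard construction on
one generator and the transformation formulas between the LWC monomial and
fundamental bases are recovered as applications.
\end{abstract}

\subjclass[2020]{05E05, 17B38, 16W99}
\keywords{Rota--Baxter algebras, quasi-symmetric functions, left weak
compositions, shift operator}

\maketitle
\tableofcontents

\section{Introduction}

Free commutative Rota--Baxter algebras were constructed by
Rota~\cite{Ro1,RS} from sequences of polynomials, by Cartier~\cite{Ca} from
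an explicit product on words, and by Guo and Keigher~\cite{GK1,GK2} from
mixable shuffles. Symmetric functions appear inside Rota's construction,
and he later proposed Rota--Baxter algebras as the right setting for their
generalizations~\cite{Ro2}. Guo, Yu and Zhao~\cite{GYZ} supported this
proposal by allowing zero exponents in monomial quasi-symmetric functions.
Their main theorem \cite[Theorem~3.9]{GYZ} says that the resulting space
$\LQ$ of power series is the free commutative nonunitary Rota--Baxter
algebra of weight $1$ on one generator.

Their proof compares two algebras. On the abstract side it quotes the
mixable shuffle construction, which requires defining a product on tensors,
proving that it is associative, proving the universal property~\cite{GK1},
and passing to the nonunitary case~\cite{GK2}. On the side of power series
it finds a basis, proves the quasi-shuffle rule by a further induction,
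extends the rule to an augmented product, and matches the two
multiplications. The later realizations of free unitary Rota--Baxter
algebras~\cite{GTY,GYZh,GGP} also pass through quasi-shuffle algebras, as
does the recent account of the free objects in~\cite[Section~1]{Mo}.

In this paper we work with the power series alone. Their multiplication is
already associative and commutative, and we observe that the operator
of~\cite{GYZ} extends to a Rota--Baxter operator on \emph{all} series
without constant term. Once this is known, there is no need to compute the
product of two basis elements. The induction that proves the universal
property also shows that such a product lies in $\LQ$. Thus the tensor
algebra, its associativity, the passage to the nonunitary case and the
multiplication rules all drop out of the proof.

The individual ingredients have precedents. That the iterates of an algebra
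endomorphism sum to a Rota--Baxter operator is familiar from Rota's
treatment of the Jackson integral; see~\cite{Ro2,CEM}. The shift of
variables and the sum of its powers were used by
W.~Zhao~\cite[Section~7]{Zh} to generate the quasi-symmetric functions of
rooted forests. Nested words in the generator and the operator, and their
separation by extremal monomials, go back to~\cite{Ro1,Ca,RS}; see also
\cite[Section~4]{EMP}. Our independence argument uses the same monomial as
\cite[Lemma~3.6]{GYZ}, and the last case of our induction is the usual step
in proofs of universal properties such as that of~\cite{GK1}. Our
contribution is to combine these into a direct proof which quotes none of
these results.

Section~\ref{sec:back} contains the definitions. The whole proof is in
Section~\ref{sec:free}. Section~\ref{sec:app}, which is not needed for the
main theorem, derives some related results from the same operator.

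\smallskip
\noindent
{\bf Convention.} We fix an arbitrary commutative ring $\bfk$ with
identity. Algebras are associative and commutative $\bfk$-algebras. They
need not have an identity, and homomorphisms need not preserve one.

\section{Background}\label{sec:back}

\subsection{Rota--Baxter algebras}
A {\bf Rota--Baxter algebra} (always of weight $1$) is an algebra $R$ with
a linear map $T:R\to R$, called a {\bf Rota--Baxter operator}, such that
\begin{equation}\label{eq:rb}
T(a)T(b)=T\bigl(aT(b)+T(a)b+ab\bigr),\qquad a,b\in R.
\end{equation}
Homomorphisms of Rota--Baxter algebras are algebra homomorphisms that
commute with the operators. A Rota--Baxter algebra $F$ is the {\bf free
commutative nonunitary Rota--Baxter algebra} on $x\in F$ if, for every
Rota--Baxter algebra $(R,T)$ and every $r\in R$, exactly one such
homomorphism $F\to R$ sends $x$ to $r$.

\subsection{LWC quasi-symmetric functions}
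A {\bf left weak composition} is a nonempty finite sequence $\alpha$ of
nonnegative integers whose last entry is positive. We write $|\alpha|$ for
the sum of its entries and $\ell(\alpha)$ for their number.

Let $\bfk[[x_0,x_1,\dots]]$ be the algebra of all formal, possibly
infinite, linear combinations of monomials in $x_0,x_1,\dots$.
Following~\cite{GYZ}, attach to a left weak composition
$\alpha=(\alpha_0,\dots,\alpha_k)$, $k\geq0$, the series
\begin{equation}\label{eq:M}
\Mb_\alpha:=\sum_{0=n_0<n_1<\dots<n_k}
x_{n_0}^{\alpha_0}x_{n_1}^{\alpha_1}\cdots x_{n_k}^{\alpha_k}.
\end{equation}
Since $\alpha_k>0$, each monomial occurs only finitely often in this sum.
The {\bf LWC monomial quasi-symmetric functions} are the series
$M_\alpha:=\Mb_{(0,\alpha)}$. With $M_\emptyset:=1$ we have
$\Mb_\alpha=x_0^{\alpha_0}M_{(\alpha_1,\dots,\alpha_k)}$.

The space $\LQ$ is the linear span of all the $\Mb_\alpha$. The operator
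considered in~\cite{GYZ} is the linear map $P_Q$ on $\LQ$ given by
$P_Q(\Mb_\alpha)=\Mb_{(0,\alpha)}$.

\section{Free nonunitary Rota--Baxter algebras from the shift operator}
\label{sec:free}

We begin by extending $P_Q$, then show that the $\Mb_\alpha$ are linearly
independent, and finally verify the universal property.

Let $\frakm\subseteq\bfk[[x_0,x_1,\dots]]$ be the algebra of series with
zero constant term. The {\bf shift} $S$ is the algebra endomorphism
$f(x_0,x_1,\dots)\mapsto f(x_1,x_2,\dots)$. Define
\[
P:\frakm\longrightarrow\frakm,\qquad P(f):=\sum_{n\geq1}S^nf.
\]
Every monomial of $S^nf$ contains a variable of index at least $n$. Hence a
given monomial occurs in only finitely many terms of this sum, and the same
holds for the double sums below.

\begin{lemma}\label{lem:rb}
The map $P$ is a Rota--Baxter operator on $\frakm$, and
$P(\Mb_\alpha)=\Mb_{(0,\alpha)}$ for every left weak composition $\alpha$.
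\end{lemma}

\begin{proof}
Split $P(f)P(g)=\sum_{i,j\geq1}(S^if)(S^jg)$ into the parts $i<j$, $i>j$
and $i=j$. As $S$ is multiplicative, these parts are
\[
\sum_{i\geq1}S^i\bigl(fP(g)\bigr),\qquad
\sum_{j\geq1}S^j\bigl(P(f)g\bigr),\qquad
\sum_{i\geq1}S^i(fg),
\]
which gives Eq.~\eqref{eq:rb}. Next, $S^n\Mb_\alpha$ is the sum in
Eq.~\eqref{eq:M} with $n_0=n$ in place of $n_0=0$. Summing over $n\geq1$
gives $\Mb_{(0,\alpha)}$.
\end{proof}

\begin{lemma}\label{lem:basis}
The series $\Mb_\alpha$ form a $\bfk$-basis of $\LQ$.
\end{lemma}

\begin{proof}
Call $\sum_i ie_i$ the index sum of the monomial $\prod_i x_i^{e_i}$. A
term of Eq.~\eqref{eq:M} has index sum
$\sum_i n_i\alpha_i\geq\sum_i i\alpha_i$. Since $\alpha_k>0$, equality
forces $n_k=k$, and hence $n_i=i$ for all $i$. So $\Mb_\alpha$ is
$x^\alpha:=x_0^{\alpha_0}\cdots x_k^{\alpha_k}$ plus terms of larger index
sum. The monomials $x^\alpha$ are distinct because no $\alpha$ ends in
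zero. Given a nontrivial finite combination $\sum c_\alpha\Mb_\alpha$,
choose among the $\alpha$ with $c_\alpha\neq0$ one for which $x^\alpha$ has
the least index sum. The coefficient of $x^\alpha$ in the combination is
then $c_\alpha\neq0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{GYZ}}]\label{thm:main}
The space $\LQ$ is a subalgebra of $\frakm$, the map $P_Q$ is a
Rota--Baxter operator of weight $1$ on it, and $(\LQ,P_Q)$ is the free
commutative nonunitary Rota--Baxter algebra of weight $1$ on $x_0$.
\end{theorem}

\begin{proof}
Write $V=\LQ$, and call $|\alpha|+\ell(\alpha)$ the height of the basis
element $\Mb_\alpha$. Multiplication by $x_0$ adds $1$ to the first entry
of $\alpha$, and $P$ puts a zero in front of $\alpha$. So both maps
preserve $V$, and every basis element other than $\Mb_{(1)}=x_0$ is $x_0a$
or $P(a)$ for a basis element $a$ of smaller height.

Let $(R,T)$ be a Rota--Baxter algebra and let $r\in R$. By
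Lemma~\ref{lem:basis} we can define a linear map $\varphi:V\to R$ by
\[
\varphi(\Mb_\alpha):=
r^{\alpha_0}T\bigl(r^{\alpha_1}T(\cdots T(r^{\alpha_k})\cdots)\bigr),
\]
where factors $r^0$ are omitted. No identity is needed, since $\alpha_k>0$.
By construction,
\begin{equation}\label{eq:phi}
\varphi(x_0)=r,\qquad \varphi(x_0f)=r\varphi(f),\qquad
\varphi(P(f))=T(\varphi(f)),\qquad f\in V.
\end{equation}
We claim that, for all basis elements $u$ and $v$,
\begin{equation}\label{eq:claim}
uv\in V\qquad\text{and}\qquad\varphi(uv)=\varphi(u)\varphi(v).
\end{equation}
We use induction on the sum of the heights of $u$ and $v$. Up to
exchanging $u$ and $v$, there are three cases.

(a) If $u=x_0$, the claim follows from $x_0V\subseteq V$ and
Eq.~\eqref{eq:phi}.

(b) If $u=x_0a$, the induction hypothesis applies to $av$. Hence
$uv=x_0(av)\in V$ and
$\varphi(uv)=r\varphi(a)\varphi(v)=\varphi(u)\varphi(v)$.

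(c) If $u=P(a)$ and $v=P(b)$, then $uv=P(av+ub+ab)$ by
Lemma~\ref{lem:rb}. The induction hypothesis applies to $av$, $ub$ and
$ab$. Hence $uv\in V$, and Eqs.~\eqref{eq:phi} and~\eqref{eq:rb} give
\begin{align*}
\varphi(uv)&=T\bigl(\varphi(a)\,T(\varphi(b))+T(\varphi(a))\,\varphi(b)
+\varphi(a)\varphi(b)\bigr)\\
&=T(\varphi(a))\,T(\varphi(b))=\varphi(u)\varphi(v).
\end{align*}

This proves Eq.~\eqref{eq:claim}. Its first half, for which one may take
$R=0$, shows that $V$ is a subalgebra of $\frakm$. By Lemma~\ref{lem:rb},
$P_Q=P|_V$ is a Rota--Baxter operator. By the second half and
Eq.~\eqref{eq:phi}, $\varphi$ is a homomorphism of Rota--Baxter algebras
sending $x_0$ to $r$. It is the only one, because every basis element is
obtained from $x_0$ by repeatedly multiplying by $x_0$ and applying $P$.
\end{proof}

\begin{exam}
Case (c) gives
$P(x_0)\,P^2(x_0)=P\bigl(x_0P^2(x_0)+P(x_0)^2+x_0P(x_0)\bigr)$ and
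$P(x_0)^2=P\bigl(2x_0P(x_0)+x_0^2\bigr)$. Therefore
\[
M_{(1)}M_{(0,1)}=M_{(1,0,1)}+2M_{(0,1,1)}+M_{(0,2)}+M_{(1,1)}.
\]
\end{exam}

\section{Applications}\label{sec:app}

The results of this section are known. We include them to show that the
other models of the free algebra, and the second basis of~\cite{GYZ}, can
also be obtained from $P$.

\subsection{Quasi-shuffles and Rota's standard algebra}
The {\bf quasi-shuffle product}~\cite{Ho} of sequences is defined by
$\emptyset*\alpha=\alpha*\emptyset=\alpha$ and
\[
(a,\alpha)*(b,\beta)=\bigl(a,\alpha*(b,\beta)\bigr)
+\bigl(b,(a,\alpha)*\beta\bigr)+(a+b,\alpha*\beta).
\]
We extend the symbols $M$ and $\Mb$ linearly in their subscripts.

\begin{coro}[{\cite[Theorem~3.7]{GYZ}}]
If each of $\alpha,\beta$ is empty or a left weak composition, then
$M_\alpha M_\beta=M_{\alpha*\beta}$.
\end{coro}

\begin{proof}
This is clear if one sequence is empty. For left weak compositions
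$(a,\alpha)$ and $(b,\beta)$, Lemma~\ref{lem:rb} gives
$M_{(a,\alpha)}=P(x_0^aM_\alpha)$ and then
\[
M_{(a,\alpha)}M_{(b,\beta)}
=P\bigl(x_0^aM_\alpha M_{(b,\beta)}\bigr)
+P\bigl(x_0^bM_{(a,\alpha)}M_\beta\bigr)
+P\bigl(x_0^{a+b}M_\alpha M_\beta\bigr).
\]
The result follows by induction on the total length.
\end{proof}

Consequently
$\Mb_{(a,\alpha)}\Mb_{(b,\beta)}=\Mb_{(a+b,\alpha*\beta)}$. When
$\Mb_\alpha$ is written as
$x^{\alpha_0}\otimes\cdots\otimes x^{\alpha_k}$, this is the augmented
mixable shuffle product. So the freeness of the nonunitary mixable shuffle
algebra on one generator, which is the input of the proof in~\cite{GYZ},
follows from Theorem~\ref{thm:main}.

Now let $\mathfrak A$ be the algebra of sequences $(a_n)_{n\geq1}$ in
$\bfk[t_1,t_2,\dots]$, with componentwise operations and the operator
$(a_n)_n\mapsto(\sum_{j<n}a_j)_n$.

\begin{coro}[\cite{Ro1,RS}]
The smallest subalgebra of $\mathfrak A$ that contains $t=(t_n)_n$ and is
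stable under this operator is the free commutative nonunitary Rota--Baxter
algebra on $t$.
\end{coro}

\begin{proof}
For $f\in\LQ$ put $\rho_n(f):=f(t_n,t_{n-1},\dots,t_1,0,0,\dots)$. Then
$\rho=(\rho_n)_{n\geq1}$ is an algebra homomorphism with $\rho(x_0)=t$. It
is injective, since $\rho_n$ records the coefficients of all monomials in
$x_0,\dots,x_{n-1}$. The substitution defining $\rho_n$ sends $S^if$ to
$\rho_{n-i}(f)$ if $i<n$ and to $0$ otherwise. Hence
$\rho_n(P(f))=\sum_{j<n}\rho_j(f)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{LWC fundamental quasi-symmetric functions}
Write a left weak composition as $\alpha=(0^{i_1},s_1,\dots,0^{i_k},s_k)$,
where $s_p>0$ and exponents denote repetition. Put
$(e_1,\dots,e_N)=(0^{i_1},1^{s_1},\dots,0^{i_k},1^{s_k})$. The {\bf LWC
fundamental quasi-symmetric function} $F_\alpha$ is the sum of
$x_{n_1}^{e_1}\cdots x_{n_N}^{e_N}$ over all
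$0<n_1\leq\dots\leq n_N$ with strict inequality between consecutive blocks
$(0^{i_p},1^{s_p})$.

Write $\beta\preceq\alpha$ if
$\beta=(0^{j_1},\beta_1,\dots,0^{j_k},\beta_k)$, where $0\leq j_p\leq i_p$
and $\beta_p$ is a composition of $s_p$, that is, a sequence of positive
integers with sum $s_p$. This expression for $\beta$ is unique, and we set
$c_{\alpha,\beta}:=\prod_p\binom{i_p}{j_p}$.

\begin{prop}[{\cite[Theorems~4.3 and~4.4]{GYZ}}]
For every left weak composition $\alpha$,
\[
F_\alpha=\sum_{\beta\preceq\alpha}c_{\alpha,\beta}M_\beta,\qquad
M_\alpha=\sum_{\beta\preceq\alpha}
(-1)^{\ell(\beta)-\ell(\alpha)}c_{\alpha,\beta}F_\beta.
\]
The $F_\alpha$ form a basis of the span of the $M_\alpha$.
\end{prop}

\begin{proof}
Let $X$ be multiplication by $x_0$, and put $Y=PX$, $\tilde P=P+1$ and
$\tilde X=X+Y$. With $n_0=0$ and $d_j=n_j-n_{j-1}$, we have
\[
x_{n_1}^{e_1}\cdots x_{n_N}^{e_N}=S^{d_1}X^{e_1}\cdots S^{d_N}X^{e_N}(1)
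\]
for any exponents $e_j$. Summing $S^{d_j}$ gives $P$ at a strict inequality
and $\tilde P$ at a weak one. As $\tilde PX=\tilde X$ and $\tilde P$
commutes with $P$, we obtain
\[
M_\alpha=\Bigl(\prod_{p=1}^kP^{i_p}\,YX^{s_p-1}\Bigr)(1),\qquad
F_\alpha=\Bigl(\prod_{p=1}^k\tilde P^{i_p}\,Y\tilde X^{s_p-1}\Bigr)(1),
\]
with the factors ordered from left to right. The first formula now follows
from
\[
(P+1)^i=\sum_{j=0}^i\binom ijP^j,\qquad
Y(X+Y)^{s-1}=\sum_{\gamma}YX^{\gamma_1-1}\cdots YX^{\gamma_m-1},
\]
where $\gamma=(\gamma_1,\dots,\gamma_m)$ runs over the compositions of $s$.
For the second, expand $P=\tilde P-1$ and $X=\tilde X-Y$ in the same way.
Each block contributes the sign $(-1)^{(i-j)+(m-1)}$, and these signs
multiply to $(-1)^{\ell(\beta)-\ell(\alpha)}$.

Thus the two families have the same span. Finally, $c_{\alpha,\alpha}=1$,
and passing from $\alpha$ to any other $\beta\preceq\alpha$ decreases the
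number of zero entries minus the number of positive entries. So the first
formula is unitriangular, and the $F_\alpha$ are linearly independent by
Lemma~\ref{lem:basis}.
\end{proof}

\end{document}
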